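# Tensor spectra and the singular set of an orbifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how much spectral information is needed to tell a singular Riemannian orbifold from a manifold, and we prove that no bounded tensor order suffices. For every $k$ there are a closed singular orbifold and a closed manifold with the same Lichnerowicz spectra on tensors of every order at most $k$ and every symmetry type. In particular, their Hodge spectra agree in all degrees $p\le k$. The examples are disconnected. Their dimension necessarily grows with $k$, since in dimension $n$ the tensors of order at most $\lfloor n/2\rfloor+1$ do detect singularities. We also show that the spectra of all orders determine the elements of the isotropy groups, but do not determine whether these groups are cyclic, even for connected orbifolds.

## 1. Introduction

Near each of its points, an *orbifold* is a quotient of $\mathbb R^n$ by a finite orthogonal group, the *isotropy group* of the point. The point is *singular* if this group is nontrivial. On a closed Riemannian orbifold there are Laplace operators on functions, forms and tensors, each with discrete spectrum. The central inverse problem of the subject is whether these spectra reveal the singular points.

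E. Dryden, C. Gordon, S. Greenwald and D. Webb [DGGW], extending work of H. Donnelly [D], computed the contribution of each singular stratum to the heat trace. They deduced that strata of odd codimension can be heard. A stratum of even codimension, however, contributes at the same orders as the curvature. Gordon and J. P. Rossetti [GR] showed that a singular orbifold and a manifold with a common Riemannian cover are never isospectral; see [Sut, LM] for further results of this kind. They also showed that the Hodge spectrum in the middle degree can miss singularities. K. Gittins et al. [G+] proposed using several Hodge spectra together, and proved that degrees $0$ and $1$ detect singular sets of codimension at most three.

As for the nature of the singularities, isospectral orbifolds can have nonisomorphic isotropy groups [SSW], and their largest isotropy groups can have different orders [RSW]. P. Doyle and Rossetti [DR] found disconnected isospectral flat $2$-orbifolds with different singularities by seeking linear relations among heat traces. We take this point of view from them.

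Our main result, Theorem 4.1, limits the program of [G+]. For every $k$, some closed singular orbifold has the same spectra as a closed manifold on all tensors of order at most $k$, and hence on $p$-forms for all $p\le k$ simultaneously. In the opposite direction, Theorem 5.3 shows that order $\lfloor n/2\rfloor+1$ always suffices in dimension $n$. Thus singularities can always be heard, but not at an order independent of the dimension.

The spectra of all orders determine which orthogonal transformations occur in isotropy groups. By Theorem 5.4, they do not determine how these transformations fit together. Every finite subgroup of $O(n)$ is an isotropy group of a connected orbifold that is isospectral, in all orders, to one with only cyclic isotropy.

Theorem 4.1 falls short of the full problem in two respects. Its examples are disconnected, which is allowed in [DGGW] but not in [G+]. Also, $k$ is smaller than the dimension. We do not settle the connected problem, nor the problem for the Hodge spectra of all degrees at once.

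The paper is organized as follows. Section 2 collects the tensor spectra into one multiplicative series, and Section 3 computes this series for circles and odd-dimensional spheres. In Section 4 we use identities among theta functions to obtain a relation between traces on functions. We then lift that relation to tensors of any given order by a Newton iteration. Section 5 treats isotropy.

## 2. Orbifolds and their tensor spectra

We use the conventions of [DGGW, §2]. Orbifolds are effective, closed and of pure dimension, and they need not be connected.

**2.1. Definition.** For a partition $\lambda$, let $S_\lambda T$ be the bundle of tensors of order $|\lambda|$ and symmetry type $\lambda$, and let $\Delta_\lambda$ be the Lichnerowicz Laplacian on its sections. Two orbifolds are *$k$-isospectral* if their operators $\Delta_\lambda$ have the same spectrum, with multiplicities, whenever $|\lambda|\le k$.

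The empty partition gives the Laplacian on functions, and $\lambda=(1^p)$ gives the Hodge Laplacian on $p$-forms. On a Riemannian product, the Lichnerowicz Laplacian is the sum of those of the factors. On a compact symmetric space, it is the Casimir operator [SW].

**2.2. Notation and Remarks.** Fix $k\ge1$. Let $\Lambda$ be the real algebra of symmetric functions modulo those of degree greater than $k$. It has the Schur functions $s_\lambda$ with $|\lambda|\le k$ as a basis, and it is generated by the power sums $p_1,\dots,p_k$. The ideal $\mathfrak m=(p_1,\dots,p_k)$ satisfies $\mathfrak m^{k+1}=0$.

For an orbifold $X$ and an isometry $\gamma$ with $\gamma^2=1$, set
$$Z(X,\gamma)=\sum_{|\lambda|\le k}\operatorname{Tr}\big(\gamma e^{-t\Delta_\lambda}\big)\,s_\lambda,\qquad Z(X)=Z(X,1).$$
This series has the following properties.

(i) $X$ and $Y$ are $k$-isospectral if and only if $Z(X)=Z(Y)$. Moreover, $Z$ is additive under disjoint union.

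(ii) $Z(X\times X',\gamma\times\gamma')=Z(X,\gamma)Z(X',\gamma')$. Indeed, the Littlewood–Richardson coefficients describe both $S_\lambda(V\oplus V')$ and the products of Schur functions.

(iii) $Z(X,\gamma)=2Z(X/\gamma)-Z(X)$.

(iv) The Cauchy identity reads
$$\sum_\lambda \operatorname{tr}S_\lambda(g)\,s_\lambda=\exp\sum_j \operatorname{tr}(g^j)\,p_j/j.$$
Hence the coefficient of $p_j$ in $Z(X)$ is $1/j$ times the heat trace on the virtual bundle with character $g\mapsto\operatorname{tr}(g^j)$.

See [M, Ch. I] for the facts about symmetric functions.

## 3. Computation of the heat traces

**3.1. Notation.** Put $q=e^{-t}$ and $D=q\,d/dq$. For $a>0$, set
$$\varphi_a=\sum_{x\in\mathbb Z}q^{ax^2},\qquad \psi_a=\sum_{x\in\mathbb Z}(-1)^xq^{ax^2},\qquad E_a=\frac{D\varphi_a}{\varphi_a},\qquad E_a^-=\frac{D\psi_a}{\psi_a}.$$
We omit the subscript when $a=1$. For a polynomial $f$, write
$$\langle f\rangle_a=\varphi_a^{-1}\sum_{x\in\mathbb Z}f(x)q^{ax^2}.$$

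We need the following classical identities of Jacobi and Halphen (see [O]):
$$\begin{aligned}
E_a-E_a^-&=\tfrac a4(\varphi_a^4-\psi_a^4),\\
DE_a&=2E_a^2+\tfrac{a^2}8\,\psi_a^4(\varphi_a^4-\psi_a^4),\\
E_a-E_{2a}&=\tfrac a4\,\psi_a^2(\varphi_a^2-\psi_a^2).
\end{aligned}\tag{3.2}$$
The third follows from the first by differentiating $2\varphi_{2a}^2=\varphi_a^2+\psi_a^2$.

**3.3. Lemma.** *The moment $\langle x^{2i}\rangle_a$ lies in $\mathbb R[E_a,\varphi_a^4,\psi_a^4]$, and it is congruent to $(2i-1)!!\,(E_a/a)^i$ modulo $\psi_a^4$.*

*Proof.* By (3.2), $D$ preserves this ring and the ideal generated by $\psi_a^4$, and $DE_a\equiv2E_a^2$. The functions $G_i=a^i\langle x^{2i}\rangle_a=D^i\varphi_a/\varphi_a$ satisfy $G_{i+1}=DG_i+E_aG_i$. The lemma follows by induction. ∎

**3.4. Example.** Let $C_a$ be the circle of length $2\pi/\sqrt a$, and let $h$ be its half-turn. With $\eta=\exp\sum_j p_j/j$, we have
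$$Z(C_a)=\varphi_a\eta,\qquad Z(C_a,h)=\psi_a\eta.$$
The involution $-1$ of $C_1\times C_1$ preserves only the zero Fourier mode, so
$$Z(C_1\times C_1,-1)=\exp\sum_j2(-1)^jp_j/j.$$

Let $S_a^{2m+1}$ be the round sphere of curvature $a$, and put $\rho=(m-1,\dots,1,0)\in\mathbb Z^m$. Let
$$d(x,\nu)=\mathrm{const}\cdot\prod_{i=1}^m(x^2-\nu_i^2)\prod_{i<l}(\nu_i^2-\nu_l^2),\qquad d(m,\rho)=1,$$
be the Weyl dimension polynomial of $SO(2m+2)$.

**3.5. Proposition.** *Let $\sigma$ be a virtual representation of $SO(2m+1)$. The hea t trace on the associated bundle over $S_a^{2m+1}$ is*
$$\tfrac12\,\varphi_a\,q^{-am^2}\sum_\mu q^{a(|\mu+\rho|^2-|\rho|^2)}\,\big\langle d(x,\mu+\rho)\big\rangle_a,$$
*where $\mu$ runs over the weights of $\sigma$ with multiplicity. On $S^3_1$, the trace twisted by the antipodal map is*
$$\tfrac12\sum_\mu\sum_{x\in\mathbb Z}(-1)^{x+\mu-1}(x^2-\mu^2)\,q^{x^2+\mu^2-1}.$$

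*Proof.* Put $G=SO(2m+2)$ and $K=SO(2m+1)$, and use angles $\theta_0,\dots,\theta_m$ on the maximal torus of $G$. The maximal torus of $K$ is $\theta_0=0$. On it, the Weyl denominators satisfy
$$\mathcal D_G=\mathcal D'\prod_{i\ge1}(2-2\cos\theta_i),\qquad |\mathcal D_K|^2=(\mathcal D')^2\prod_{i\ge1}(2-2\cos\theta_i),$$
where $\mathcal D'=\prod_{1\le i<l}(2\cos\theta_i-2\cos\theta_l)$ is the Weyl denominator of $SO(2m)$.

Consider the irreducible representation of $G$ whose highest weight is $v-(m,\rho)$. It has dimension $d(v)$ and eigenvalue $a(|v|^2-m^2-|\rho|^2)$. By Frobenius reciprocity and Weyl's formulas, its multiplicity is $|W_K|^{-1}$ times the mean value over the torus of $K$ of
$$\chi_\sigma\,\mathcal D'\sum_{w\in W_G}\operatorname{sgn}(w)e^{i\langle wv,\theta\rangle}.$$

Since $d$ is alternating under $W_G$, the sums over dominant $v$ and over $w$ combine into one sum over $(x,\nu)\in\mathbb Z\times\mathbb Z^m$. Now expand $\mathcal D'$ over the Weyl group of $SO(2m)$. This group has order $|W_K|/2$ and permutes the weights of $\sigma$, which gives the first formula. For the second, note that $-1\in SO(4)$ acts on the representation with parameter $v=(x,\nu)$ by $(-1)^{x+\nu-1}$. ∎

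**3.6. Example.** On functions, the heat traces of $S^3_a$ and $S^5_1$ are
$$\tfrac1{2a}\,q^{-a}\varphi_aE_a\qquad\text{and}\qquad\tfrac1{24}\,q^{-4}\varphi\Big(3E^2+\tfrac18\psi^4(\varphi^4-\psi^4)-E\Big).$$
The trace of $S_1^3$ twisted by the antipodal map is $-\tfrac12q^{-1}\psi E^-$.

## 4. Construction of isospectral pairs

**4.1. Theorem.** *For every $k\geq1$, there exist a closed oriented Riemannian orbifold $\mathcal O$ with nonempty singular set and a closed oriented Riemannian manifold $M$ that are $k$-isospectral. Each component of $\mathcal O$ and of $M$ is the quotient of a product of circles and odd-dimensional round spheres by a group of order at most two.*

The remainder of this section contains the proof.

**4.2. Notation and Remarks.** To compare spaces of different dimensions, we set
$$[X,\gamma]=Z(X,\gamma)/Z(C_1)^{\dim X},\qquad [X]=[X,1].$$
Let $A=\{1,2,4,\dots,2^{2k+1}\}$. Let $\mathcal B$ be the real algebra generated by the following three finite families:

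- (a) $[C_a]$ and $[S^{2m+1}_a]$, for $a\in A$ and $1\le m\le k+1$;
- (b) $[C_a,h]$ for $a\in A$, and $[S^3_1,-1]$;
- (c) the single element $\omega=[C_1\times C_1,-1]$.

Let $\mathcal I$ be the ideal of $\mathcal B$ generated by (b). Let $\mathcal M$ be the sum of $\mathcal I$ and the subalgebra generated by (a).

The involutions in (b) are free, and so is the product of a free involution with any involution. By 2.2(ii) and (iii), *every element of $\mathcal M$ is therefore a real linear combination of series $[Y]$ of oriented manifolds $Y$.*

Let $\mathcal P$ be the set of sums $P+\iota$, where $\iota\in\mathcal I$ and $P$ is a nonzero polynomial with nonnegative coefficients in the generators (a) and (c). Let $\mathcal U\subset\mathcal P\cap\mathcal M$ be the set of such sums in which $P$ involves only (a). Both sets are closed under addition and multiplication.

A subscript $0$ denotes the constant term with respect to $\Lambda$, that is, the part coming from functions. Constant terms lie in the field of fractions of the real analytic functions of $t>0$. As $t\to0^+$, elements of $\mathcal I_0$ decay exponentially, while $P_0$ is bounded below by a power of $t$. Hence $0\notin\mathcal P_0$.

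Finally, put
$$u_a=\varphi_a/\varphi=[C_a],\qquad w_a=\psi_a/\varphi=[C_a,h],\qquad \varepsilon=\varphi^{-2}=\omega_0,\qquad w=w_1.$$

We first treat functions. Let $R$ be the ring $\mathcal M_0$ with the elements of $\mathcal U_0$ inverted, and let $R^+$ be the set of quotients of elements of $\mathcal U_0$. Then $R^+$ is closed under sums, products and inverses, and $R^++R\,\mathcal I_0\subset R^+$.

**4.3. Lemma.** *The functions $q$ and $\varepsilon E$ lie in $R^+$, and $\varepsilon$ lies in $R$.*

*Proof.* Since $u_a\in R^+$, Example 3.6 gives
$$q^{-a}\varepsilon E_a\in R^+\quad(a\in A),\qquad q^{-1}w\,\varepsilon E^-\in R.$$
By (3.2),
$$q^{-1}w\,\varepsilon(E-E^-)=\tfrac14\,q^{-1}w\varphi^2(1-w^4).$$
The left side is in $R$, and $1-w^4\in R^+$. Hence $q^{-1}w\varphi^2\in R$. Using (3.2) again, we get
$$q^{-1}\varepsilon(E-E_2)=\tfrac14\,(q^{-1}w\varphi^2)\,w(1-w^2)\in R\,\mathcal I_0.$$
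Thus $q^{-1}\varepsilon E_2\in R^+$. Dividing by $q^{-2}\varepsilon E_2$ gives $q\in R^+$. It follows that $\varepsilon E\in R^+$ and $w\varphi^2\in R$.

Finally,
$$24\,q^4[S^5_1]_0=3(\varepsilon E)^2+\tfrac18(w\varphi^2)^2w^2(1-w^4)-\varepsilon\cdot\varepsilon E.$$
Therefore $\varepsilon\cdot\varepsilon E\in R$, and so $\varepsilon\in R$. ∎

The last step is where curvature is exchanged for a singularity. The lower-order term in the multiplicities of $S^5$ supplies the fixed point contribution $\varepsilon$.

**4.4. Notation and Remarks.** Let $\mathcal A$ be the ring $\mathcal B_0$ with the elements of $\mathcal P_0$ inverted.

(i) Since $\mathcal B_0=\mathcal M_0[\varepsilon]\subset R$, every element of $\mathcal A$ has the form $b/P$ with $b\in\mathcal M_0$ and $P\in\mathcal P_0\cap\mathcal M_0$.

(ii) The functions $q$, $\varepsilon$, $u_a$ and $E_a$ are units of $\mathcal A$. Since $q\in R^+$, so is every nonzero polynomial in $q$ with nonnegative coefficients.

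(iii) Let $\mathfrak z$ be the ideal of $\mathcal A$ generated by the $w_a$. For $b,P$ as in (i), the element $1+w_ab/P=(P+w_ab)/P$ is a unit. Hence every maximal ideal of $\mathcal A$ contains $\mathfrak z$.

(iv) We have $\varphi^2=\varepsilon^{-1}\in\mathcal A$. By (3.2) and Lemma 3.3, the moments $\langle x^{2i}\rangle_a$ and the function $E^-$ lie in $\mathcal A$, and
$$\langle x^{2i}\rangle_a\equiv(2i-1)!!\,(E/a)^i\pmod{\mathfrak z}\qquad(a\in A).$$
By Example 3.4 and Proposition 3.5, it follows that $\mathcal B\subset\mathcal A\otimes\Lambda$.

The next proposition says that differences of manifolds that are isospectral on functions can correct any first-order error on tensors.

**4.5. Proposition.** *For each $j\le k$, there exist $b_j\in\mathcal M$ and $P_j\in\mathcal P_0\cap\mathcal M_0$ such that $b_j\equiv P_j\,p_j$ modulo $\mathfrak m^2$.*

*Proof.* Write $\partial_jb$ for the coefficient of $p_j$ in $b$, and let $\mathcal K=\{b\in\mathcal M:b_0=0\}$. The vectors $(\partial_1b,\dots,\partial_kb)$ with $b\in\mathcal K$ form an $\mathcal M_0$-submodule of $\mathcal A^k$. By 4.4(i), it suffices to show that they generate $\mathcal A^k$ over $\mathcal A$.

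Suppose they do not. Then there are a residue field $\kappa$ of $\mathcal A$ and elements $c_1,\dots,c_k\in\kappa$, not all zero, such that $\sum_jjc_j\partial_j$ vanishes on $\mathcal K$. This map descends to a derivation $\mathcal M_0\to\kappa$. Since $\mathcal A$ is a localization of $\mathcal M_0$, it extends to a derivation $\delta:\mathcal A\to\kappa$.

The series $u_a$ and $w_a$ do not involve the $p_j$, so $\delta u_a=\delta w_a=0$. Also $w_a=0$ in $\kappa$, so $\delta$ vanishes on $\mathfrak z$. We may therefore compute modulo $\mathfrak z$.

Apply the definition of $\delta$ to $[S_a^{2m+1}]$. The character $\operatorname{tr}(g^j)$ of $SO(2m+1)$ has weights $0$ and $\pm je_i$ for $1\le i\le m$. By 2.2(iv) and Proposition 3.5, after cancelling the unit $\frac12u_a\varepsilon^mq^{-am^2}$, we obtain in $\kappa$
$$\sum_jc_j\sum_{\mu=\pm je_i}q^{a(|\mu+\rho|^2-|\rho|^2)}\langle d(x,\mu+\rho)\rangle_a=(\alpha_m+am^2\beta)\langle d(x,\rho)\rangle_a+\delta\langle d(x,\rho)\rangle_a.\tag{4.6}$$
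Here $\beta=-\delta q/q$ and $\alpha_m=m\,\delta\varepsilon/\varepsilon+2m\sum_j c_j$ are independent of $a$. We distinguish two cases.

*Case 1: $q\ne1$ in $\kappa$.* Take $m=1$ and multiply (4.6) by $a$. We get
$$2\sum_{j=1}^kc_j\,q^{aj^2}(E-aj^2)=(\alpha_1E+\delta E)+a\beta E\qquad(a\in A).$$
Consider the square matrix with rows indexed by $a\in A$ and with columns $q^{aj^2}$ and $aq^{aj^2}$ for $0\le j\le k$. Let $Q(q)$ be its determinant, a polynomial with integer coefficients.

For a positive real number $q\neq1$, a nontrivial linear combination of these $2k+2$ functions of $a$ has at most $2k+1$ real zeros, by Rolle's theorem. Hence $Q=\pm q^l(q-1)^{l'}Q_1$, where $Q_1>0$ on $[0,\infty)$. By Pólya's theorem [HLP, Theorem 56], $(1+q)^NQ_1$ has nonnegative coefficients for large $N$. So $Q_1$ is a unit of $\mathcal A$, by 4.4(ii).

The matrix is therefore invertible over $\kappa$. Thus every $c_j$ is zero, a contradiction.

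*Case 2: $q=1$ in $\kappa$.* We have
$$d(x,\rho)=\mathrm{const}\cdot x^2\prod_{i<m}(x^2-i^2).$$
By 4.4(iv), $\langle d(x,\rho)\rangle_a$ is a polynomial in $1/a$ of degree at most $m$. It has no constant term, and its linear coefficient is $d_mE$ for a nonzero rational number $d_m$.

Both sides of (4.6) are thus polynomials in $1/a$ of degree at most $m$. They agree at $2k+2>m$ points, so their constant terms agree:
$$\sum_jc_j\sum_{\mu=\pm je_i}d(0,\mu+\rho)=m^2\beta\,d_mE.$$
The last coordinate of $\rho$ is zero, so only $\mu=\pm je_m$ contributes to the left side. For these weights, $d(0,\mu+\rho)$ is a nonzero multiple, independent of $j$, of $\prod_{i=0}^{m-1}(j^2-i^2)$. It therefore vanishes exactly when $j<m$.

Taking $m=k+1$ gives $\beta=0$. Taking $m=k,k-1,\dots,1$ in turn gives $c_k=\dots=c_1=0$, again a contradiction. ∎

**4.7. Proposition.** *The algebra $\mathcal M$ contains an element of $\omega\mathcal P$.*

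*Proof.* Let $\mathcal A'\subset\mathcal A$ be the algebra generated by the finitely many coefficients of the generators of $\mathcal B$. Then $\mathcal B\subset\mathcal A'\otimes\Lambda$. We work in the latter ring, and write $\mathfrak m$ also for the ideal generated there by the $p_j$.

By Lemma 4.3, some element of $\omega\mathcal U$ has constant term in $\mathcal M_0$. Multiply it by elements of $\mathcal P$ whose constant terms are the $P_j$ of Proposition 4.5 and the denominators, as in 4.4(i), of the generators of $\mathcal A'$. We obtain $\xi\in\omega\mathcal P$ such that

- $\xi_0\in\mathcal M_0$;
- for each $b\in\mathcal A'$, we have $\xi_0^Nb\in\mathcal M_0$ for all large $N$;
- $\xi_0p_j\in\mathcal M+\mathfrak m^2$ for each $j$.

Let $r\in\mathfrak m^i$ with $i\geq1$. Modulo $\mathfrak m^{i+1}$, it is a sum of terms $b\,p_{j_1}\cdots p_{j_i}$ with $b\in\mathcal A'$. Multiplying such a term by $\xi^N$ gives $(\xi_0^{N-i}b)\prod_l(\xi_0p_{j_l})$ modulo $\mathfrak m^{i+1}$. Hence
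$$\xi^Nr\in\mathcal M+\mathfrak m^{i+1}\quad\text{for all large }N.\tag{4.8}$$

We now show by induction on $i$ that some positive power of $\xi$ lies in $\mathcal M+\mathfrak m^i$. The case $i=1$ is the first property of $\xi$. Suppose that $\xi^L=b+r$ with $b\in\mathcal M$ and $r\in\mathfrak m^i$. Then
$$\xi^{LN}\equiv b^N+Nb^{N-1}r\equiv b^N+N\xi^{L(N-1)}r\pmod{\mathfrak m^{i+1}}.$$
By (4.8), this lies in $\mathcal M+\mathfrak m^{i+1}$ for large $N$, which completes the induction.

Since $\mathfrak m^{k+1}=0$, some positive power of $\xi$ lies in $\mathcal M$. That power belongs to $\omega\mathcal P$. ∎

**4.9. Proof of Theorem 4.1.** Write the element given by Proposition 4.7 as $\omega(P+\iota)$. Since $\omega\iota\in\mathcal I$, we have $\omega P\in\mathcal M$.

Now $\omega P$ is a nonempty positive combination of series $[X_i,\gamma_i]$. Each $X_i$ is a product of circles and spheres. The involution $\gamma_i$ acts by $-1$ on a torus factor of positive even dimension, and trivially on the other factors. Thus $\mathcal O_i=X_i/\gamma_i$ is an oriented orbifold with nonempty singular set.

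By 2.2(iii) and 4.2, there is a relation
$$\sum_ic_i[\mathcal O_i]=\sum_lc'_l[Y_l],\qquad c_i>0,\quad c_l'\in\mathbb R,$$
in which the $Y_l$ are oriented manifolds of the kind described in the theorem. Take products with copies of $C_1$ so that all the spaces have the same dimension. Then the same relation holds with $Z$ in place of the brackets.

This relation is a system of linear equations in the $c_i$ and $c'_l$ whose coefficients are eigenvalue multiplicities, hence integers. Its rational solutions are dense among its real solutions. We may therefore take all $c_i$ and $c'_l$ to be integers, still with $c_i>0$.

Let $\mathcal O$ be the disjoint union of $c_i$ copies of each $\mathcal O_i$ and $|c'_l|$ copies of each $Y_l$ with $c'_l<0$. Let $M$ be the disjoint union of $c'_l$ copies of each $Y_l$ with $c'_l>0$. Then $Z(\mathcal O)=Z(M)$. ∎

## 5. Applications to isotropy

We now let the tensor order depend on the dimension $n$, which is itself determined by the spectrum on functions.

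**5.1. Notation.** An *isotropy class* of $\mathcal O$ is the $O(n)$-conjugacy class of an element of an isotropy group. The identity class is included. A closed orbifold has only finitely many isotropy classes.

Let $\chi$ be a linear combination of characters of the representations $S_\lambda(\mathbb R^n)$ of $O(n)$. We write $H_\chi(t)$ for the corresponding combination of heat traces of the $\Delta_\lambda$ on $\mathcal O$.

**5.2. Lemma.** *Up to $o(1)$ as $t\to0^+$, the function $H_\chi$ is a sum of terms indexed by the isotropy classes $g$ of $\mathcal O$, with the following properties.*

*(i) If $\chi$ vanishes to order at least $2N$ at $g$, the term is $O(t^{N-n/2})$.*

*(ii) If $\chi(g)>0$, the term is asymptotic to $c\,t^{-d/2}$, where $c>0$ and $d=\dim\ker(g-1)$.*

*Proof.* Work in a chart, in a frame that is parallel along the geodesics from a given point. The coefficients of the Lichnerowicz Laplacian are then the images, under the relevant representation, of elements of degree at most two in the enveloping algebra of $\mathfrak{so}(n)$. These elements do not depend on the representation. The transport equations [BGV, §2.5] show that the $i$th coefficient of the heat parametrix is parallel transport composed with the image of an element $v_i(x,y)$ of degree at most $2i$. The element $v_0$ is a positive scalar.

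Patch the parametrices as in [DGGW, §3]. This expresses $H_\chi$, up to $o(1)$, as a sum over charts and over elements $\gamma$ of the chart groups of integrals
$$\int f(x)\,(4\pi t)^{-n/2}e^{-\operatorname{dist}(x,\gamma x)^2/4t}\sum_{i\le n}t^i\,(v_i\chi)\big(g_\gamma(x)\big)\,dx.$$
Here the $f$ are positive multiples of the lifted functions of a partition of unity, and $v_i$ acts as an invariant differential operator on $O(n)$. The element $g_\gamma(x)\in O(n)$ is $d\gamma$ composed with parallel transport, so it lies in the class of $\gamma$ when $\gamma x=x$.

The displacement $\operatorname{dist}(x,\gamma x)$ is comparable to the distance $r$ from $x$ to the fixed set of $\gamma$. In case (i), for $i<N$ we have $(v_i\chi)(g_\gamma(x))=O(r^{2N-2i})$, and this gives the bound. In case (ii), apply Laplace's method in the directions normal to the fixed set. ∎

**5.3. Theorem.** *(i) If $N>n/2$, no closed singular $n$-orbifold is $N$-isospectral to a manifold.*

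*(ii) Closed orbifolds that are $k$-isospectral for every $k$ have the same isotropy classes.*

*Proof.* (i) The function $\chi(g)=(n-\operatorname{tr}g)^N$ is a combination of characters of tensor powers of order at most $N$. It vanishes to order $2N$ at the identity and is positive elsewhere. By Lemma 5.2, $H_\chi(t)\to0$ if and only if the identity is the only isotropy class.

(ii) Suppose that $g$ is an isotropy class of one orbifold but not of the other. Set
$$\chi(h)=\prod_{g'\ne g}\Big(\sum_{j=1}^n\big(\operatorname{tr}h^j-\operatorname{tr}g'^{\,j}\big)^2\Big)^{n},$$
where $g'$ runs over the remaining isotropy classes of both orbifolds. The traces of the first $n$ powers separate the conjugacy classes of $O(n)$, so $\chi(g)>0$. By Lemma 5.2, $H_\chi$ tends to zero for the second orbifold but not for the first. ∎

Part (ii) cannot be strengthened from elements to groups. The proof uses the method of T. Sunada [Sun], which [SSW] and [RSW] also apply to orbifolds.

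**5.4. Theorem.** *Let $G\subset O(n)$ be finite, with $n\ge2$. There exist connected closed $n$-orbifolds $\mathcal O_1$ and $\mathcal O_2$, $k$-isospectral for every $k$, such that $G$ is an isotropy group of $\mathcal O_1$ and every isotropy group of $\mathcal O_2$ is cyclic.*

*Proof.* By Artin's induction theorem [Se, §13.1], a positive multiple of the trivial character of $G$ is an integer combination of permutation characters of sets $G/C$ with $C$ cyclic. Moving the negative terms across gives two actions $\phi_1,\phi_2:G\to S_r$ with the same character. The first has a fixed point, and the second has only cyclic stabilizers.

For each $g\in G$, the permutations $\phi_1(g)$ and $\phi_2(g)$ have the same cycle type. Hence their graphs $H_1,H_2\subset\Gamma=G\times S_r$ meet each conjugacy class of $\Gamma$ in the same number of elements.

Let $H_1\cong G$ act on $S^n\subset\mathbb R^n\oplus\mathbb R$, and form the union of spheres $\Gamma\times_{H_1}S^n$. Choose generators $g_1,\dots,g_l$ of $\Gamma$. In one sphere, choose small balls $B_1,B_1',\dots,B_l,B_l'$ all of whose $\Gamma$-translates are disjoint. For each $h\in\Gamma$ and each $i$, remove $hB_i$ and $hg_iB_i'$ and join their boundaries by a tube, equivariantly.

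The result is a connected closed $\Gamma$-manifold $X$. Every stabilizer is conjugate to a subgroup of $H_1$, and the stabilizer of a pole is $H_1$. Give $X$ an invariant metric, and put $\mathcal O_i=X/H_i$.

In any representation of $\Gamma$, the fixed spaces of $H_1$ and $H_2$ have the same dimension. Applying this to the eigenspaces of $\Delta_\lambda$ shows that the two quotients are $k$-isospectral for every $k$. The pole gives a point of $\mathcal O_1$ with isotropy $G$.

An isotropy group of $\mathcal O_2$ lies in $H_2\cap(h,\sigma)H_1(h,\sigma)^{-1}$ for some $(h,\sigma)\in\Gamma$. Its isomorphic image $K\subset G$ satisfies
$$\phi_2(g)=\sigma\,\phi_1(h^{-1}gh)\,\sigma^{-1}\qquad(g\in K).$$
So $\phi_2(K)$ has a fixed point, and $K$ is cyclic. ∎

**5.5. Remark.** Take $G=\mathbb Z_m\times\mathbb Z_m\subset SO(4)$. The isotropy groups of $\mathcal O_2$ then have order at most $m$. Thus, already in dimension four, the ratio of the largest isotropy orders of two connected isospectral orbifolds can be arbitrarily large.
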